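\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ubl}{ubl}
\DeclareMathOperator{\GL}{GL}

\title{A Short Proof of a Structural Property of Generic Initial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of Kuzmanovski's theorem on generic initial ideals and regular sequences of large degree.
The proof is a single induction, it uses no Lefschetz property, and it gives a degree threshold that is linear in the number of generators.
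\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is a field of characteristic $0$, $R=K[x_1,\dots,x_n]$ with $n\geq 3$, and $S=K[x_1,x_2]$.
Ideals are homogeneous, and initial ideals are taken in the revlex order.
Further notation is fixed in Section \ref{Background}.

The generic initial ideal $\gin(I)$ remembers much more about an ideal $I$ than its Hilbert function.
It has the same regularity as $I$ by Bayer and Stillman \cite{BayerStillman},
and its shape can force geometric properties of $I$ \cite{Floystad, FloystadStillman, Green}.
Kuzmanovski \cite{Kuzmanovski} recently showed that a regular sequence in $I$ constrains this shape,
once the degrees are large compared with the number of generators.
That theorem is the source of the results in \cite{Kuzmanovski} on Hilbert functions, Betti numbers, and Lefschetz properties.
Here we prove it in full from two lemmas of linear algebra and a dimension count.

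\subsection{The Structural Property}
We recall the definitions from \cite{Kuzmanovski}.
Let $\alpha(I)$ be the least degree of a nonzero form in $I$.
The ideal $I$ has {\it type} $v=(a_1,\dots,a_\ell,b_0,\dots,b_t)\in\N^{\ell+t+1}$ if it contains a regular sequence $f_1,\dots,f_\ell$ of degrees $d_i=\alpha(I)+a_i$, with $d_1\leq\cdots\leq d_\ell$,
and it has $b_j$ minimal generators of degree $\alpha(I)+j$ for $0\leq j\leq t$.
We write $\gamma_I(p)$ for the number of indices $i$ with $d_i\leq p$.

Let $3\leq r\leq n$, $e=(e_3,\dots,e_r)\in\N^{r-2}$, and $E=e_3+\cdots+e_r$.
A monomial
\[
	m=x_1^{d-j-E}x_2^jx_3^{e_3}\cdots x_r^{e_r}\in\gin(I)_d \quad\text{with } j\geq 1
\]
is {\it $(r,e)$-uncovered} if $x_rm/x_2\notin\gin(I)$.
The number of these monomials is the {\it uncovered bottom length} $\ubl_I^{(r,e)}(d)$.
The following is \cite[Theorem 1.2]{Kuzmanovski}, with an explicit value for the threshold.

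\begin{thm}\label{Main}
	For $v=(a_1,\dots,a_\ell,b_0,\dots,b_t)\in\N^{\ell+t+1}$ put
	\[
		w_v=\sum_{j=0}^t b_j\binom{n-1+t-j}{n-1}
		\qquad\text{and}\qquad
		D_{v,n}=(2n)^\ell\,\ell!\,w_v+t+1.
	\]
	Let $I$ be an ideal of type $v$ with $\alpha(I)\geq D_{v,n}$.
	If $0\leq k\leq t$, $3\leq r\leq n$, and $e\in\N^{r-2}$ has $E=e_3+\cdots+e_r\leq k$, then
	\[
		\ubl_I^{(r,e)}(\alpha(I)+k)\geq\gamma_I(\alpha(I)+k-E)-1.
	\]
\end{thm}

The case $t=0$ contains \cite[Theorem 1.1]{Kuzmanovski}:
if $\dim I_d=\delta$ with $d=\alpha(I)>(2n)^\ell\,\ell!\,\delta$, and $I_d$ contains a regular sequence of length $\ell$,
then $\ubl_I^{(3,0)}(d)\geq\ell-1$.
The linear dependence on $\delta$ cannot be improved, see Remark \ref{Sharp}.

\subsection{A Statement Suited to Induction}
For $e=(e_3,\dots,e_n)\in\N^{n-2}$ write $x^e=x_3^{e_3}\cdots x_n^{e_n}$ and $|e|=e_3+\cdots+e_n$,
and let $\eps_3,\dots,\eps_n$ be the unit vectors of $\N^{n-2}$.
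The monomials $ux^e$ with $u\in S$ form {\it line $e$}.
Define $\sigma_I(d,e)$ to be the number of monomials of $\gin(I)_d$ on line $e$.

We need only one property of a regular sequence, namely that it has no syzygies of small degree.
Call forms $f_1,\dots,f_\ell$ of a common degree {\it $N$-independent} if $h_1f_1+\cdots+h_\ell f_\ell=0$ with all $h_i\in R_N$ forces all $h_i=0$.
Such forms are also $k$-independent for $0\leq k\leq N$, as one sees by multiplying a relation by $x_1^{N-k}$.

\begin{thm}\label{Key}
	For $\ell\geq 0$ and $w\geq 1$ put $N(\ell,w)=(2n)^\ell\,\ell!\,w$.
	Let $I$ be an ideal, $d\in\N$, and $e\in\N^{n-2}$.
	Suppose that $\sigma_I(d,e)\leq w$ and that $I_{d-|e|}$ contains $\ell$ forms that are $N(\ell,w)$-independent.
	Then
	\[
		\sigma_I(d,e)-\sigma_I(d,e+\eps_r)\geq\ell \qquad\text{for all } r\in\{3,\dots,n\}.
	\]
\end{thm}

Theorem \ref{Key} is more general than Theorem \ref{Main}.
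The forms need not be a regular sequence, and $e$ may have nonzero entries beyond position $r$.
The second point makes the induction on $\ell$ work, because the statement for $\ell-1$ bounds all lines at once.

\subsection{Some History}
The proof in \cite{Kuzmanovski} is the only earlier one that we know.
It treats the line $e=0$ first, by passing to a higher degree and comparing two bounds for the restriction of the ideal to a general hyperplane.
The lower bound comes from the weak Lefschetz theorem of Beorchia and Mir\'o-Roig \cite{BeorchiaMiroRoig},
which rests on the stability of syzygy bundles and the Grauert--M\"ulich theorem.
The upper bound comes from a generalization of Green's Crystallization Principle \cite{Green},
together with an iterated case analysis of the minimal generators of $\gin(I)$.
A further argument extends the result to the other lines.

We keep from \cite{Kuzmanovski} the plan of comparing two bounds in a higher degree, and the two basic tools.
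Lemma \ref{Derivative} is the differentiation argument of Fl{\o}ystad and Stillman \cite[proof of Main Theorem 2.4]{FloystadStillman}, written for an arbitrary line.
Lemma \ref{Binary} is a coordinate-free form of the estimate in \cite[Corollary 6.10]{Kuzmanovski},
and it also follows from Iarrobino's theory of spaces of binary forms \cite{Iarrobino}.
We prove both lemmas directly.
The new step is the induction on $\ell$, which lets us count a whole graded piece instead of its restriction.
The lower bound then holds by the definition of independence, and the upper bound is the inductive hypothesis.
No Lefschetz theorem and no analysis of minimal generators is needed.

One application in \cite{Kuzmanovski} is an asymptotic case of the Eisenbud--Green--Harris Conjecture.
A proof of the full conjecture in characteristic $0$ has since been announced in \cite{OpenAI}.
We do not use that work.

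\subsection{Organization of the Paper}
Section \ref{Background} introduces the slices of a space of forms.
Sections \ref{FSSection} and \ref{BinarySection} contain the two lemmas.
Theorems \ref{Key} and \ref{Main} are proved in Section \ref{MainSection}.
Section \ref{Applications}, which is not needed for those proofs, gives quick derivations of some applications from \cite{Kuzmanovski}.

\section{Background definitions and notation}\label{Background}
For every ideal $I$ there is a nonempty Zariski open subset of $\GL_n(K)$ on which $\ini(gI)$ is constant,
and this constant value is $\gin(I)$, see \cite[Section 15.9]{Eisenbud}.
We say that $I$ is {\it in general coordinates} if $\ini(I)=\gin(I)$.
Since $K$ is infinite, any two nonempty open subsets of $\GL_n(K)$ meet.
So one change of coordinates puts two given ideals in general coordinates.

For $c,e\in\N^{n-2}$ write $c\succ e$ if the last nonzero entry of $c-e$ is positive.
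This total order is compatible with addition, and $0$ is its least element.
If $c\succ e$, then in each degree the monomials on line $c$ are smaller in the revlex order than those on line $e$.

Every $f\in R$ has a unique expansion $f=\sum_c f[c]\,x^c$ with $f[c]\in S$.
Let $F_e$ be the set of all $f\in R$ such that $f[c]=0$ for all $c\prec e$.
A nonzero form lies in $F_e$ if and only if its initial monomial does.
For a subspace $V\subseteq R_d$ we define the {\it slice}
\[
	V[e]=\{f[e] : f\in V\cap F_e\}\subseteq S_{d-|e|}.
\]
The initial monomial of a form $f$ is on line $e$ exactly when $f\in F_e$ and $f[e]\neq 0$, and then $\ini(f)=\ini(f[e])\,x^e$.
Hence, if $I$ is in general coordinates and $V=I_d$, then
\begin{equation}\label{SliceDim}
	\dim V[e]=\sigma_I(d,e)
	\qquad\text{and}\qquad
	\dim V=\sum_e\sigma_I(d,e).
\end{equation}
Note that $F_0=R$, and that $f\mapsto f[0]$ is the ring map $R\to S$ that sets $x_3,\dots,x_n$ to zero.

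\section{The Fl{\o}ystad--Stillman Inclusion}\label{FSSection}
In general coordinates, neighboring slices fit together like consecutive graded pieces of an ideal of $S$.
This is where characteristic $0$ is needed.

\begin{lem}\label{Derivative}
	Let $I$ be an ideal in general coordinates and let $V=I_d$.
	Then $S_1\cdot V[e+\eps_r]\subseteq V[e]$ for all $e\in\N^{n-2}$ and $r\in\{3,\dots,n\}$.
\end{lem}
\begin{proof}
	Put $e'=e+\eps_r$ and let $\pi:R\to R/F_{e'}$ be the quotient map of vector spaces.
	For $g\in\GL_n(K)$, the dimension of $\pi(gV)$ is the number of monomials of $\ini(gV)$ outside $F_{e'}$.
	This dimension attains its maximum $\rho$ on a nonempty open set, which meets the open set where $\ini(gI)=\gin(I)=\ini(I)$.
	Thus $\dim\pi(V)=\rho$.
	Choose $h_1,\dots,h_\rho\in V$ whose images form a basis of $\pi(V)$.

	Let $f\in V\cap F_{e'}$ and $i\in\{1,2\}$.
	For $s\in K$ let $g_s$ be the substitution $x_r\mapsto x_r+sx_i$, and write $\partial_r=\partial/\partial x_r$.
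	Since $\pi(f)=0$, the vector $s^{-1}\pi(g_sf)$ is a polynomial in $s$ with constant term $\pi(x_i\partial_rf)$.
	For $s\neq 0$ the $\rho+1$ vectors
	\[
		\pi(g_sh_1),\ \dots,\ \pi(g_sh_\rho),\ s^{-1}\pi(g_sf)
	\]
	lie in $\pi(g_sV)$, so they are linearly dependent.
	Their exterior product is a polynomial in $s$, so it also vanishes at $s=0$.
	Hence there is $h\in V$ with $h-x_i\partial_rf\in F_{e'}$.

	Because $c\succeq e'$ implies $c-\eps_r\succeq e$ whenever $c_r>0$, we have $\partial_rf\in F_e$.
	Also $(\partial_rf)[e]=(e_r+1)f[e']$.
	As $e'\succ e$, it follows that $h\in V\cap F_e$ and $h[e]=(e_r+1)\,x_if[e']$.
	Therefore $x_if[e']\in V[e]$.
\end{proof}

\begin{cor}\label{Decrease}
	For every ideal $I$ and all $d,e,r$ we have $\sigma_I(d,e+\eps_r)\leq\max\{0,\sigma_I(d,e)-1\}$.
\end{cor}
\begin{proof}
	Take $I$ in general coordinates, let $V=I_d$, and suppose that $W'=V[e+\eps_r]$ is nonzero.
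	Pick a nonzero $f\in W'$ for which the power of $x_1$ dividing $f$ is as small as possible.
	Then $x_2f\notin x_1W'$.
	By Lemma \ref{Derivative}, $\dim V[e]\geq\dim S_1W'>\dim W'$.
\end{proof}

\section{Crystallization in Two Variables}\label{BinarySection}
If a space of binary forms is only slightly larger than a space in the previous degree that multiplies into it, then it grows slowly from then on.

\begin{lem}\label{Binary}
	Let $W'\subseteq S_{p-1}$ and $W\subseteq S_p$ be subspaces with $S_1W'\subseteq W$.
	Then for all $k\geq 0$ we have
	\[
		\dim S_kW\leq\dim W+k(\dim W-\dim W').
	\]
\end{lem}
\begin{proof}
	Write $W=x_1W'\oplus C$.
	For $j\geq 0$ we have $x_2^{j+1}x_1W'\subseteq x_1x_2^jW\subseteq x_1S_jW$.
	Hence
	\[
		S_{j+1}W=x_1S_jW+x_2^{j+1}W=x_1S_jW+x_2^{j+1}C.
	\]
	So each step raises the dimension by at most $\dim C=\dim W-\dim W'$.
\end{proof}

\section{Generic Initial Ideals and Regular Sequences}\label{MainSection}
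The idea of the proof is as follows.
Let $J$ be the ideal of the $\ell$ given forms, and go up $k$ degrees.
If the theorem fails, then the longest line of $\gin(J)$ has length only about $(\ell-1)k$.
By induction the lines shorten by at least $\ell-1$ at each step.
This leaves room for about $(\ell-1)\dim R_k$ monomials, while independence requires $\ell\dim R_k$.

\begin{proof}[Proof of Theorem \ref{Key}]
	We use induction on $\ell$, for all $w,I,d,e$ simultaneously.
	The case $\ell=0$ follows from Corollary \ref{Decrease}.
	Let $\ell\geq 1$ and $p=d-|e|$, and let $f_1,\dots,f_\ell\in I_p$ be $N(\ell,w)$-independent.
	Suppose for a contradiction that $\sigma_I(d,e)-\sigma_I(d,e+\eps_r)\leq\ell-1$ for some $r$.

	Let $J=(f_1,\dots,f_\ell)$.
	Independence is preserved by changes of coordinates, so we may assume that $I$ and $J$ are both in general coordinates.
	Put
	\[
		k=2nw,\qquad V=I_d,\qquad U=J_p,\qquad X=J_{p+k}=R_kU,\qquad \sigma(c)=\sigma_J(p+k,c).
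	\]

	{\it Step 1: Line $0$.}
	For $f\in U$ we have $x^ef\in V\cap F_e$ and $(x^ef)[e]=f[0]$.
	Thus $U[0]\subseteq V[e]$, and so $X[0]=S_k\cdot U[0]\subseteq S_k\cdot V[e]$.
	By Lemma \ref{Derivative} we may apply Lemma \ref{Binary} to $W'=V[e+\eps_r]$ and $W=V[e]$.
	With \eqref{SliceDim} this gives
	\[
		\sigma(0)\leq w+(\ell-1)k.
	\]

	{\it Step 2: The other lines.}
	By Corollary \ref{Decrease}, for every $c$ we have $\sigma(c)\leq\sigma(0)\leq\ell k=2n\ell w$.
	If $|c|<k$, then $J_{p+k-|c|}$ contains the $\ell-1$ forms $x_1^{k-|c|}f_i$ with $i<\ell$.
	They are $N(\ell,w)$-independent, and $N(\ell,w)=N(\ell-1,2n\ell w)$.
	So the inductive hypothesis applies to $J$ in degree $p+k$, and it gives $\sigma(c+\eps_j)\leq\sigma(c)-(\ell-1)$ for all $j\in\{3,\dots,n\}$.
	Starting from Step 1, we obtain
	\[
		\sigma(c)\leq w+(\ell-1)(k-|c|)\qquad\text{for } |c|\leq k.
	\]
	In particular $\sigma(c)\leq w$ when $|c|=k$.
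	Corollary \ref{Decrease} now shows that $\sigma(c)\leq w$ for $|c|\geq k$, and that $\sigma(c)=0$ for $|c|\geq k+w$.

	{\it Step 3: The count.}
	Since $k\leq N(\ell,w)$, we have $\dim X=\ell\dim R_k$.
	Counting the monomials of $R_k$ line by line gives $\dim R_k=\sum_{|c|\leq k}(k-|c|+1)$,
	and there are $\binom{k+w+n-3}{n-2}$ vectors $c$ with $|c|<k+w$.
	Hence, by Step 2,
	\[
		\ell\dim R_k=\sum_c\sigma(c)\leq(\ell-1)\dim R_k+w\binom{k+w+n-3}{n-2}.
	\]
	That is, $\binom{k+n-1}{n-1}\leq w\binom{k+w+n-3}{n-2}$.
	Dividing by $\binom{k+n-2}{n-2}$ and recalling that $k=2nw$, we get
	\[
		2w<\frac{k+n-1}{n-1}\leq w\prod_{j=1}^{n-2}\frac{k+j+w-1}{k+j}\leq w\left(1+\frac{1}{2n}\right)^{n-2}<2w,
	\]
	a contradiction.
\end{proof}

We now specialize to regular sequences.

\begin{cor}\label{Steps}
	Let $I$ be an ideal of type $v$ with $\alpha(I)\geq D_{v,n}$.
	For all $d\leq\alpha(I)+t$, $e\in\N^{n-2}$, and $r\in\{3,\dots,n\}$ we have
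	\[
		\sigma_I(d,e)-\sigma_I(d,e+\eps_r)\geq\gamma_I(d-|e|).
	\]
\end{cor}
\begin{proof}
	Write $\alpha=\alpha(I)$ and $p=d-|e|$.
	We have $\sigma_I(d,e)\leq\dim I_d\leq\dim I_{\alpha+t}\leq w_v$.

	Consider a homogeneous relation $h_1f_1+\cdots+h_jf_j=0$ on the regular sequence, with $h_j\neq 0$.
	Then $h_j\in(f_1,\dots,f_{j-1})$, so $\deg h_j\geq\alpha$ and $\deg(h_jf_j)\geq 2\alpha$.
	On the other hand, $p+N(\ell,w_v)\leq\alpha+t+N(\ell,w_v)<2\alpha$.
	Hence the forms $x_1^{p-d_i}f_i\in I_p$ with $1\leq i\leq\gamma_I(p)$ are $N(\ell,w_v)$-independent.
	Since $N(\gamma_I(p),w_v)\leq N(\ell,w_v)$, Theorem \ref{Key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
	Put $d=\alpha(I)+k$, and extend $e$ by zeros to a vector in $\N^{n-2}$.
	At least $\sigma_I(d,e)-1$ monomials of $\gin(I)_d$ on line $e$ are divisible by $x_2$.
	The map $m\mapsto x_rm/x_2$ sends them injectively to line $e+\eps_r$,
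	so at most $\sigma_I(d,e+\eps_r)$ of them are sent into $\gin(I)$.
	By Corollary \ref{Steps},
	\[
		\ubl_I^{(r,e)}(d)\geq\sigma_I(d,e)-1-\sigma_I(d,e+\eps_r)\geq\gamma_I(d-E)-1. \qedhere
	\]
\end{proof}

\begin{rem}\label{Sharp}
	Let $2\leq\ell\leq n\leq d$, and let $I$ be generated by $\delta=2d+1$ general forms of degree $d$.
	Then $I_d$ contains a regular sequence of length $\ell$.
	The space $\gin(I)_d$ is spanned by the $2d+1$ largest monomials, which fill lines $0$ and $\eps_3$.
	So $\ubl_I^{(3,0)}(d)=0<\ell-1$, and any valid threshold for this type exceeds $(\delta-1)/2$.
	Thus, for fixed $n$ and $\ell\geq 2$, our threshold has the correct order of growth in $\delta$.
	We have not tried to optimize the factor $(2n)^\ell\,\ell!$.
\end{rem}

\section{Applications to Lefschetz Properties and Hilbert Functions}\label{Applications}
In this section $I$ has type $v$, $\alpha=\alpha(I)\geq D_{v,n}$, and $d\leq\alpha+t$.
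For an integer $p$ put
\[
	q(p)=\sum_{j\leq p}\gamma_I(j)=\sum_{i=1}^\ell\dim S_{p-d_i}.
\]
Summing Corollary \ref{Steps} over $e,\ e+\eps_3,\ e+2\eps_3,\dots$ gives
\begin{equation}\label{Lower}
	\sigma_I(d,e)\geq q(d-|e|).
\end{equation}
We first recover \cite[Theorems 1.10 and 1.12]{Kuzmanovski}.
In particular, the asymptotic weak Lefschetz property that is an input in \cite{Kuzmanovski} is now a consequence.

\begin{cor}\label{CI}
	Suppose that $I=(f_1,\dots,f_\ell)$.
	In degrees at most $\alpha+t$, the ideal $\gin(I)$ is generated by the monomials $x_1^{d-j}x_2^j$ with $d\leq\alpha+t$ and $0\leq j<q(d)$.
	If $I$ is in general coordinates and $3\leq i\leq n$, then multiplication by $x_i$ on $R/(I,x_{i+1},\dots,x_n)$ is injective in degrees less than $\alpha+t$.
\end{cor}
\begin{proof}
	We have $\sum_e q(d-|e|)=\sum_i\dim R_{d-d_i}\geq\dim I_d$, so \eqref{Lower} is always an equality.
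	Thus $\sigma_I(d,e)=\sigma_I(d-|e|,0)$, and every monomial of $\gin(I)_d$ on line $e$ is $x^e$ times a monomial of $\gin(I)\cap S$.
	The $q(d)$ monomials on line $0$ are the ones listed, because $\gin(I)$ is strongly stable \cite[Section 15.9]{Eisenbud}.

	The last claim therefore holds with $\gin(I)$ in place of $I$.
	It passes to $I$ by comparing Hilbert functions,
	since $\ini(I+(x_j,\dots,x_n))=\ini(I)+(x_j,\dots,x_n)$ for all $j$ \cite[Proposition 15.12]{Eisenbud}.
\end{proof}

Next we recover \cite[Theorem 1.5]{Kuzmanovski}.
Because Corollary \ref{Steps} holds for every pair $(e,r)$, the compressions of \cite[Section 8]{Kuzmanovski} are not needed for this.

\begin{cor}\label{EGH}
	There is a lex ideal $L$ such that $L+(x_1^{d_1},\dots,x_\ell^{d_\ell})$ and $I$ have the same Hilbert function in degrees at most $\alpha+t$.
\end{cor}
\begin{proof}
	Put
	\[
		\tau(d,e)=\sigma_I(d,e)-\sum_{i=2}^\ell\dim S_{d-|e|-d_i}.
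	\]
	By \eqref{Lower} we have $\tau(d,e)\geq\dim S_{d-|e|-d_1}\geq 0$.
	If $\tau(d,e+\eps_r)>0$, then $\tau(d,e)>\tau(d,e+\eps_r)$.
	This follows from Corollary \ref{Steps} when $\gamma_I(d-|e|)\geq 1$, and from Corollary \ref{Decrease} otherwise.
	For $d<\alpha+t$, multiplication by $x_r$ in $\gin(I)$ gives $\tau(d,e)\leq\tau(d+1,e+\eps_r)$.
	Consequently $\tau(d,e)<\tau(d+1,e)$ whenever $\tau(d,e)>0$.

	Let $A_d$ be the span of the monomials $x_1^{d-|e|-j}x_2^jx^e$ with $e\in\N^{n-2}$ and $0\leq j<\tau(d,e)$.
	The last two inequalities say that $R_1A_d\subseteq A_{d+1}$ for $d<\alpha+t$.
	By Macaulay's Theorem \cite{Macaulay}, every ideal has the Hilbert function of a lex ideal.
	So there is a lex ideal $L$ with
	\[
		\dim L_d=\dim A_d=\dim I_d-\sum_{i=2}^\ell\dim R_{d-d_i}\qquad\text{for } d\leq\alpha+t.
	\]
	Since $\dim L_d\leq w_v$, each monomial of $L_d$ has degree less than $w_v\leq\alpha$ in the variables $x_2,\dots,x_n$.
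	Also $d<2\alpha$.
	Hence the ideals $L,(x_2^{d_2}),\dots,(x_\ell^{d_\ell})$ have no monomial of degree $d$ in common pairwise, and their sum has dimension $\dim I_d$ in degree $d$.
	Finally, if $d_1\leq\alpha+t$ then $\tau(d_1,0)\geq 1$, so $x_1^{d_1}\in L$.
	Thus adding $x_1^{d_1}$ changes nothing in degrees at most $\alpha+t$.
\end{proof}

\end{document}
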